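\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1in]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Explicit bounds for capitulation discriminants in every degree}
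\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of naive height $H_E$. We prove that, for every $n\geq2$, every element of $\Sha(E/\Q)[n]$ splits over a number field of degree $n$ and absolute discriminant at most $n^nH_E^{2n-2}$. Radi\v{c}evi\'c proved a bound of this shape, with an unspecified constant, for odd $n$ and elements of index $n$. We also extend the bound to arbitrary genus one curves over arbitrary number fields, where the places of local insolubility contribute an explicit factor.

We then use Heegner points to go below the exponent $2n-2$. For primes $p\geq5$, and under hypotheses on $E$, every non-zero element of $\Sha(E/\Q)[p]$ splits over a dihedral field of degree $p$. Assuming a consequence of the generalized Riemann hypothesis, its discriminant is at most a power of $\log H_E$ when the relevant Selmer rank is bounded.
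\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve and let $n\geq2$. An element of $\Sha(E/\Q)[n]$ is represented by a genus one curve $C$ with Jacobian $E$ and with points over every completion of $\Q$. Cassels \cite{Cas} showed that $C$ carries a rational divisor of degree $n$. Thus $C$ \emph{capitulates}, that is, acquires a point, over some number fields of degree $n$. The smallest absolute discriminant of such a field is the \emph{capitulation discriminant} of $C$.

Put $H_E=\max(|c_4|^{1/4},|c_6|^{1/6})$, where $c_4,c_6$ come from a minimal Weierstrass equation. Radi\v{c}evi\'c \cite{Rad} proved that, for odd $n$, the curve $C$ has a point over an $n$-dimensional $\Q$-algebra containing an order of absolute discriminant at most $c(n)H_E^{2n-2}$. This algebra is a field if $C$ has index $n$. He leaves open the case of even $n$, the removal of the index hypothesis, and the size of $c(n)$. Our first theorem answers all three questions. Write $\gamma_n$ for Hermite's constant, and recall that $\gamma_n\leq1+n/4$ \cite[Chapter II]{MH}.

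\begin{theorem}\label{main Q}
Let $n\geq2$ be any integer, and let $C$ represent an element of $\Sha(E/\Q)[n]$. There is a number field $K$ of degree $n$ with $C(K)\neq\emptyset$ and
\[
|\disc K|\leq n^nH_E^{2n-2}.
\]
If $C$ has index $n$, then $n^n$ can be replaced by $\gamma_n^n$.
\end{theorem}

This is a special case of a result with no solubility hypothesis. Let $F$ be a number field of degree $d$, and $C$ a torsor under an elliptic curve $E/F$. The height $H_E$ is extended to this setting in Section \ref{height section}. For a finite place $v$, with residue field of order $q_v$, let $m_v$ be the index of $C$ over the maximal unramified extension of $F_v$. If the index of $C$ divides $n$, then so does $m_v$, and we put
\[
f=\prod_v q_v^{\,n-n/m_v},\qquad w=\prod_v q_v^{\,n\,v(m_v)}.
\]
We always have $w\leq n^{nd}$, and $f=w=1$ if $C$ is soluble at all finite places. Let $\Delta_{K/F}$ denote the absolute norm of the relative discriminant of $K/F$.

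\begin{theorem}\label{main F}
Let $n\geq2$, and let $C$ be any torsor under $E/F$ of index dividing $n$.
\begin{enumerate}[label=(\roman*)]
\item There is a field extension $K/F$ of degree $n$ with $C(K)\neq\emptyset$ and
\[
\Delta_{K/F}\leq n^{nd}\,|\disc F|^n\,H_E^{2n-2}\,(fw)^2 .
\]
If the index is $n$, then $n^{nd}$ can be replaced by $(\gamma_{nd}/d)^{nd}$.
\item For every extension $K/F$ of degree $n$ with $C(K)\neq\emptyset$, the integer $f$ divides $\Delta_{K/F}$.
\end{enumerate}
\end{theorem}

So for fixed $E$, $F$ and $n$, the least possible value of $\Delta_{K/F}$ lies between $f$ and a constant multiple of $f^2$.

\begin{example}
For a prime $p$, the curve $x^3+py^3+p^2z^3=0$ has the Fermat cubic as its Jacobian. Comparing valuations of the three terms shows that $m_p=3$, so $p^2\mid f$ when $n=3$. Hence, as expected in \cite{Rad}, no bound in terms of $n$ and $E$ alone holds for all torsors.
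\end{example}

It is natural to ask whether the exponent $2n-2$ is optimal. Our last theorem goes far below it for a class of curves of moderate Selmer rank. Its quantitative part uses the following form of the Chebotarev theorem.

\begin{itemize}
\item[(C)] \emph{For every $D$ there is an $A$ with the following property. If $M/\Q$ is Galois of degree at most $D$ and unramified outside the primes dividing an integer $b\geq3$, then every conjugacy class of $\Gal(M/\Q)$ contains the Frobenius of a prime $\ell\nmid b$ with $\ell\leq A(\log b)^A$.}
\end{itemize}

This follows from the generalized Riemann hypothesis \cite[Th\'eor\`eme 6]{Ser}. Effective Chebotarev theorems also follow from a zero-free half-plane \cite{FSW}, and such half-planes have recently been announced (see \cite{BL} and the work cited in \cite{FSW}). We do not rely on these announcements, and keep (C) as a hypothesis.

\begin{theorem}\label{dihedral}
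Fix a prime $p\geq5$ and an imaginary quadratic field $k$ with $\disc k<-4$, whose discriminant and class number are prime to $p$. Let $E/\Q$ be semistable of conductor $N$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $E$ has good ordinary reduction at $p$, and its mod $p$ Galois representation is surjective and ramified at every prime dividing $N$;
\item $N$ is prime to $\disc k$, and has an even number of prime factors inert in $k$.
\end{enumerate}
Let $r=\dim_{\mathbb F_p}\mathrm{Sel}^{(p)}(E/k)$. Then every non-zero element of $\Sha(E/\Q)[p]$ capitulates over a field $K$ of degree $p$ whose Galois closure is dihedral of degree $2p$. If \textup{(C)} holds, then $K$ can be chosen with
\[
|\disc K|\leq(r\log N)^{Br},
\]
where $B$ depends only on $p$ and $k$.
\end{theorem}

\begin{remark}
Since $N\leq H_E^{12}$, the last bound is $H_E^{o(1)}$ whenever $r=o(\log H_E/\log\log H_E)$. For $p=5$, the condition on $r$ holds outside a set of curves of density zero. Indeed, the $5$-Selmer groups of $E$ and of its twist by $k$ have bounded average size \cite{BS}. We do not lower the exponent $2n-2$ for all curves, nor do we prove that it is optimal. The gap between $f$ and $f^2$ in Theorem \ref{main F} also remains open.
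\end{remark}

\begin{remark}
Hriljac \cite{Hri} (see also \cite{vdL}) used Arakelov theory to bound the capitulation discriminant by $n^ne^{O(n)}$, with an implied constant depending on $E$. Theorem \ref{main Q} has his dependence on $n$ and Radi\v{c}evi\'c's dependence on $E$ at the same time, with no unspecified constant. Explicit values of $c(3)$ and $c(5)$ are reported in \cite{Rad} to have been computed in that author's thesis. For $n\leq4$ there is also a detailed theory of minimization and reduction of equations \cite{CFS}.
\end{remark}

\subsection{The discriminant form}
We keep the plan of \cite{Rad}. A function $D$, homogeneous of degree $2n$, controls the discriminants of hyperplane sections of $C$, and a short lattice vector gives a small value of $D$. In \cite{Rad}, $D$ is built from a free resolution of the ideal of $C$. Here it is defined by residues, which requires no equations and does not see the parity of $n$. Its integrality properties come from adjunction on the minimal regular model, in the spirit of Hriljac's work.

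\subsection{Theta functions and geometry of numbers}
At an infinite place, Macdonald's identity gives an exact formula for $|D|$. Combined with the inequalities of Hadamard and Jensen, it replaces the compactness argument of \cite{Rad} by an estimate uniform in $n$ and $E$. The comparison of determinants of sections with products of theta functions is familiar from Faltings \cite{Fal}.

\subsection{Heegner points}
Kolyvagin's cohomology classes split over ring class fields, and \c{C}iperiani and Wiles \cite{CW} used them to find solvable points on genus one curves. For Theorem \ref{dihedral} we need the degree to be exactly $p$. We show that each Selmer element is a multiple of a single Kolyvagin class of small conductor, using Kolyvagin's method of exchanging primes \cite{Kol} and a theorem of W.~Zhang \cite{Zha}. We then show that this class already splits over a cyclic extension of $k$ of degree $p$. For this we expand a character sum in derivative operators, a device that appears in Darmon's work \cite{Dar}.

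\subsection{Organization of the paper}
Section \ref{prelim} concerns indices and heights. The form $D$ is studied at finite places in Section \ref{finite}, and at infinite places in Section \ref{analytic}. Theorems \ref{main Q} and \ref{main F} are proved in Section \ref{bounding}. Section \ref{heegner}, which is independent of the others, proves Theorem \ref{dihedral}.

\section{Preliminaries}\label{prelim}

\subsection{Torsors and indices}\label{index section}
The index of a curve is the least positive degree of a rational divisor. It divides the degree of every closed point. In genus one, Riemann--Roch shows that it is the degree of some closed point.

Apply this over the maximal unramified extension of $F_v$. We find that $m_v$ divides the ramification index of every finite extension $F'/F_v$ with $C(F')\neq\emptyset$, and is equal to it for some such $F'$. This link between insolubility and ramification goes back to Lang and Tate \cite{LT}.

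\begin{proof}[Proof of Theorem \ref{main F}(ii)]
Let $e_i$ and $f_i$ be the ramification indices and residue degrees of the places of $K$ above $v$. As $e_i\geq m_v$, the relative discriminant has valuation at least $\sum f_i(e_i-1)\geq n(1-1/m_v)$.
\end{proof}

\subsection{The height}\label{height section}
We identify regular differentials on $C$ and on $E$. A non-zero differential $\omega$ is equal to $dx/(2y+a_1x+a_3)$ for some Weierstrass equation, and the invariants $c_4(\omega),c_6(\omega)$ of this equation satisfy $c_j(u\omega)=u^{-j}c_j(\omega)$. Write $\omega=u_v\omega_v$, where $\omega_v$ is a N\'eron differential at $v$. We define
\[
H_\sigma(\omega)=\max\bigl(|\sigma c_4(\omega)|^{1/4},|\sigma c_6(\omega)|^{1/6}\bigr),\qquad
H_E=\prod_{\sigma:F\to\CC}H_\sigma(\omega)\prod_{v\nmid\infty}q_v^{\,v(u_v)}.
\]
By the product formula $H_E$ is independent of $\omega$, and for $F=\Q$ it is the naive height. We have $1728\Delta=c_4^3-c_6^2$, and the minimal discriminant is integral, so $H_E^{12}\geq864^d$. In particular
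\begin{equation}\label{height lower}
H_E^2\geq3^d.
\end{equation}

\begin{lemma}\label{period lemma}
If $\operatorname{Im}\tau\geq\sqrt3/2$, then on $\CC/(\Z+\Z\tau)$ we have $\max(|c_4(dz)|^{1/4},|c_6(dz)|^{1/6})\geq2\pi$.
\end{lemma}

\begin{proof}
We have $c_j(dz)=(2\pi)^jE_j(\tau)$, where $E_j$ is the Eisenstein series. For $q=e^{2\pi i\tau}$ we have $|q|<0.0044$, and the $q$-expansions give
\[
|E_4-1-240q|\leq2200|q|^2,\qquad |E_6-1+504q|\leq17200|q|^2.
\]
If $\operatorname{Re}x\geq0$ and $|x|^2\leq8$, then $|1+x|\geq(1+|x|^2)^{1/2}\geq1+|x|^2/4$. Take $x=240q$ or $x=-504q$, according to the sign of $\operatorname{Re}q$. This gives $|E_4|\geq1$ or $|E_6|\geq1$.
\end{proof}

\section{The discriminant form and regular models}\label{finite}

\subsection{The discriminant form}
In this subsection $F$ is any field of characteristic zero. Let $L$ be a line bundle of degree $n\geq2$ on $C$, and put $V=H^0(C,L)$. Fix a non-zero $\delta\in\bigwedge^nV$ and a non-zero regular differential $\omega$.

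Let $s\in V$ have distinct geometric zeros $P_1,\ldots,P_n$, and let $K_s$ be the \'etale algebra of functions on its zero scheme. Consider the map
\[
r_{s,\omega}:V\to K_s,\qquad t\mapsto\bigl(\Res_{P_i}(t\omega/s)\bigr)_i .
\]
Its kernel is $Fs$. By the residue theorem and a count of dimensions, its image is the space of elements of trace zero.

\begin{definition}\label{D def}
Choose $t_1,\ldots,t_{n-1}\in V$ with $s\wedge t_1\wedge\cdots\wedge t_{n-1}=\delta$, and put $\beta_j=r_{s,\omega}(t_j)$. Choose $\beta_0\in K_s$ of trace $1$. We set
\[
D_{\delta,\omega}(s)=\disc(\beta_0,\ldots,\beta_{n-1})^{-1}\in F^\times .
\]
\end{definition}

The rows of the matrix $(\beta_j(P_i))$ add up to $(1,0,\ldots,0)$, so
\begin{equation}\label{D det}
D_{\delta,\omega}(s)=\det\bigl(\Res_{P_i}(t_j\omega/s)\bigr)_{1\leq i,j\leq n-1}^{-2}.
\end{equation}
Thus $D$ is independent of the choices and compatible with field extensions. For $a,b,c\in F^\times$ it satisfies
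\begin{equation}\label{scaling}
D_{a\delta,b\omega}(cs)=a^{-2}b^{2-2n}c^{2n}D_{\delta,\omega}(s).
\end{equation}

\subsection{The canonical sheaf}
For the rest of the section we work over a non-archimedean completion $F_v$, with ring of integers $\OO$ and uniformizer $\varpi$. Put
\[
\rho_v=1-1/m_v+v(m_v),
\]
so that $fw=\prod_vq_v^{n\rho_v}$. Let $X/\OO$ be the minimal regular model of $C$, with canonical sheaf $\omega_{X/\OO}$. Write its special fibre as $\mu\Gamma$, where $\mu$ is the greatest common divisor of the multiplicities of the components. Our reference for standard facts about these models is \cite[\S6.4 and Chapter 9]{Liu}.

We also use a theorem of Liu, Lorenzini and Raynaud \cite[Theorem 3.1]{LLR}: \emph{if $\mathcal E$ is the N\'eron model of $E$, then the kernel and cokernel of the canonical map $H^1(X,\OO_X)\to\operatorname{Lie}\mathcal E$ have the same length.} This map is an isomorphism over $F_v$, so its kernel is the torsion submodule.

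\begin{lemma}\label{canonical}
Let $\omega_0$ generate $H^0(X,\omega_{X/\OO})$, and let $b$ be the length of the torsion submodule of $H^1(X,\omega_{X/\OO})$. Then $\dv\omega_0=a\Gamma$ for an integer $0\leq a<\mu$, the form $\omega_v=\varpi^b\omega_0$ is a N\'eron differential, and
\[
b+a/\mu\leq\rho_v .
\]
\end{lemma}

\begin{proof}
As $X$ is minimal of genus one, $\omega_{X/\OO}$ has degree zero on every component of the special fibre. The vertical divisor $\dv\omega_0$ is therefore a rational multiple of the fibre, hence an integer multiple $a\Gamma$. We have $0\leq a<\mu$ because $\omega_0$ is a generator.

By Grothendieck duality, $H^0(X,\omega_{X/\OO})=\operatorname{Hom}(H^1(X,\OO_X),\OO)$, and the torsion submodule of $H^1(X,\omega_{X/\OO})$ is $\operatorname{Ext}^1(H^1(X,\OO_X),\OO)$. So the kernel and cokernel in the theorem just quoted both have length $b$. Dualizing shows that $\varpi^b\omega_0$ is a N\'eron differential.

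Choose $F'/F_v$ of ramification index $m_v$ with $C(F')\neq\emptyset$. Let $\OO'$ be its ring of integers and $\mathfrak D$ the different of $F'/F_v$. With the normalization $v(\varpi)=1$, Hensel's bound reads $v(\mathfrak D)\leq\rho_v$. Let $X'$ be a desingularization of $X_{\OO'}$. The morphism $g:X'\to X$ is a generically \'etale morphism of regular schemes, so its Jacobian determinant gives an inclusion
\[
g^*\omega_{X/\OO}\subset\omega_{X'/\OO}=\mathfrak D^{-1}\omega_{X'/\OO'}.
\]
Hence the divisor of $\omega_v$, as a rational section of $\omega_{X'/\OO'}$, is at least $(b+a/\mu-v(\mathfrak D))\dv\varpi$.

On the other hand, $X'$ dominates the minimal regular model of $C_{F'}\cong E_{F'}$. The canonical sheaf of that model is generated by a N\'eron differential $\omega'$ of $E_{F'}$. A minimal equation over $\OO$ is integral over $\OO'$, so $\omega'\in\OO'\omega_v$. Thus $\omega_v$ has order at most zero along some component of the special fibre of $X'$. It follows that $b+a/\mu\leq v(\mathfrak D)$.
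\end{proof}

\subsection{The local minimization theorem}
The next result takes the place of the minimization theorem of \cite{Rad}.

\begin{theorem}\label{local theorem}
There is an $\OO$-lattice $\Lambda\subset V$ with the following property. Let $\delta$ generate $\bigwedge^n\Lambda$, and let $s\in\Lambda$ have distinct zeros. Then $K_s$ contains an order $R$ with
\[
v(\disc R)\leq v\bigl(D_{\delta,\omega_v}(s)\bigr)+2n\rho_v .
\]
If $\mu=1$, we may take $\Lambda=H^0(X,\mathcal L)$ for any line bundle $\mathcal L$ extending $L$.
\end{theorem}

\begin{proof}
Extend $L$ to a line bundle $\mathcal L$ on $X$, and put $\Lambda_j=H^0(X,\mathcal L(j\Gamma))$. These lattices increase with $j$, and $\Lambda_{j+\mu}=\varpi^{-1}\Lambda_j$. With $a$ as in Lemma \ref{canonical}, the lengths of $\Lambda_{j+a}/\Lambda_j$ for $0\leq j<\mu$ therefore add up to $an$. After twisting $\mathcal L$ by a multiple of $\Gamma$, we may assume that $\Lambda_a/\Lambda_0$ has length $l\leq an/\mu$. No twist is needed if $\mu=1$. We take $\Lambda=\Lambda_0$.

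Let $Z=\operatorname{Spec}R$ be the closure in $X$ of the zero scheme of $s$ on $C$. Then $R$ is an order in $K_s$. Let $R^\vee$ be its dual for the trace form, and $R^\vee_0\subset R^\vee$ the elements of trace zero. As $\OO$ is a direct summand of $R$, there is $\beta_0\in R^\vee$ of trace $1$, and $R^\vee=\OO\beta_0\oplus R_0^\vee$. Adjunction for the Cartier divisor $Z$ gives an exact sequence
\[
H^0(X,\omega_{X/\OO}(Z))\xrightarrow{\Res}R^\vee\longrightarrow H^1(X,\omega_{X/\OO}).
\]
Over $F_v$, the image of $\Res$ is the trace zero subspace. So $R_0^\vee$ maps into the torsion submodule of $H^1(X,\omega_{X/\OO})$, and the image of $\Res$ has colength at most $b$ in $R^\vee_0$.

Now let $\psi\in H^0(X,\omega_{X/\OO}(Z))$. Since $\dv s\geq Z$ and $\dv\omega_0=a\Gamma$, the section $t=s\psi/\omega_0$ lies in $\Lambda_a$, and $r_{s,\omega_0}(t)=\Res\psi$. Hence $r_{s,\omega_0}(\Lambda_a)$ contains the image of $\Res$.

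Choose a basis $\varpi^{-c}s,t_1,\ldots,t_{n-1}$ of $\Lambda_a$, where $c\geq0$, and put $\delta'=s\wedge t_1\wedge\cdots\wedge t_{n-1}$. The lattice spanned by $\beta_0$ and the $r_{s,\omega_0}(t_j)$ contains a sublattice of $R^\vee$ of colength at most $b$. As $v(\disc R^\vee)=-v(\disc R)$, Definition \ref{D def} gives
\[
v\bigl(D_{\delta',\omega_0}(s)\bigr)\geq v(\disc R)-2b .
\]
Up to a unit, $\delta=\varpi^{l-c}\delta'$. By \eqref{scaling},
\[
v\bigl(D_{\delta,\omega_v}(s)\bigr)\geq v(\disc R)-2b-2(l-c)-(2n-2)b\geq v(\disc R)-2n(b+a/\mu).
\]
Lemma \ref{canonical} completes the proof.
\end{proof}

\section{Analytic theory of the discriminant form}\label{analytic}

We now work over $\CC$, and write $H(\omega)$ for $H_\sigma(\omega)$. Up to a scalar, $L$ has a unique metric with translation invariant curvature. We denote this pointwise norm by $|s|(z)$. Integration against the Haar probability measure gives a Hermitian norm $\|\cdot\|$ on $V$, and hence on $\bigwedge^nV$. Write $C\cong\CC/(\Z+\Z\tau)$ with $T=\operatorname{Im}\tau\geq\sqrt3/2$.

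\begin{theorem}\label{arch theorem}
If $s\in V$ has distinct zeros, then
\[
|D_{\delta,\omega}(s)|\,\|\delta\|^2\leq\lambda^nH(\omega)^{2n-2}\|s\|^{2n},\qquad\text{where}\quad\lambda=\frac5{3\min(n,2T)}<1 .
\]
\end{theorem}

The inequality is unchanged by rescaling the metric. By \eqref{scaling} it is also unchanged by rescaling $\omega$, $\delta$ or $s$. So we assume $\omega=dz$ and $\|\delta\|=\|s\|=1$. By choosing the origin suitably, we also assume $L=\OO(n\cdot0)$.

\subsection{Theta functions}
Put $q=e^{2\pi i\tau}$, $x=e^{2\pi iz}$ and $y=\operatorname{Im}z$. Let $\eta=q^{1/24}\prod_{j\geq1}(1-q^j)$, and set
\[
\Theta(x;q)=\sum_{j\in\Z}(-1)^jq^{j(j-1)/2}x^j,\qquad
\vartheta(z)=|q|^{1/8}|x|^{-1/2}e^{-\pi y^2/T}|\Theta(x;q)| .
\]
The function $\vartheta$ is even and periodic for $\Z+\Z\tau$. We have
\begin{equation}\label{theta facts}
\vartheta(z)\sim2\pi|\eta|^3|z|\ \ (z\to0),\qquad\int_C\log\vartheta=\log|\eta|,\qquad\max\vartheta\geq1 .
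\end{equation}
The first two statements follow from Jacobi's triple product. For the third, note that $\vartheta=|\Theta|$ on the line $y=T/2$, and that $\Theta$ has constant term $1$.

Sections of $L$ are holomorphic functions $g$ on $\CC^\times$ with $g(qx)=(-x)^{-n}g(x)$. We use the metric $|g|(z)=|g(x)|\,|x|^{-n/2}e^{-\pi ny^2/T}$. For $0\leq j<n$ put
\[
e_j=(2nT)^{1/4}\sum_{m\equiv j\ (\mathrm{mod}\ n)}(-1)^mq^{(m-n/2)^2/2n}x^m .
\]
Set $t=T/n$ and $u=ny/T-n/2$. After multiplication by the weight in the metric, the $m$-th term of the sum has absolute value $e^{-\pi t(m+u)^2}$. Integrating first in $\operatorname{Re}z$ and then in $y$ shows that the $e_j$ are an orthonormal basis of $V$.

Macdonald's identity of type $A_{n-1}$, in the form given in \cite[Proposition 6.1]{RS}, states that
\[
\det\Bigl(x_i^j\,\Theta\bigl((-1)^{n-1}q^jx_i^n;q^n\bigr)\Bigr)_{\substack{1\leq i\leq n\\0\leq j<n}}
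=\frac{\Theta(x_1\cdots x_n;q)\prod_{i<k}x_k\Theta(x_i/x_k;q)}{\prod_{j\geq1}(1-q^j)^{(n-1)(n-2)/2}} .
\]
Multiplying the $j$-th column by $\pm(2nT)^{1/4}q^{(j-n/2)^2/2n}$ turns it into $e_j$. Take pointwise norms, and use $\sum_j(j-n/2)^2/2n=(n^2+2)/24$ and $(\sum y_i)^2+\sum_{i<k}(y_i-y_k)^2=n\sum y_i^2$. The result is
\begin{equation}\label{macdonald}
|\det(e_j(z_i))|=c\,\vartheta(z_1+\cdots+z_n)\,\Pi(z_1,\ldots,z_n),
\end{equation}
where
\[
c=(2nT)^{n/4}|\eta|^{-(n-1)(n-2)/2},\qquad\Pi(z_1,\ldots,z_n)=\prod_{i<k}\vartheta(z_i-z_k).
\]

\begin{lemma}\label{exact}
Let $z_1,\ldots,z_n$ be the zeros of $s$. Put $\Pi=\Pi(z_1,\ldots,z_n)$ and $M=\exp\int_C\log|s|$. Then
\[
|D_{\delta,dz}(s)|=(2\pi)^{2n-2}\,|\eta|^{-2}\,(2nT)^{-n}\,M^{2n}\,(c\Pi)^2 .
\]
\end{lemma}

\begin{proof}
The logarithm of $|s|(z)/\prod_i\vartheta(z-z_i)$ is harmonic on $C$. So this ratio is constant, and by \eqref{theta facts} it equals $M|\eta|^{-n}$. The numbers $d_i=\lim_{z\to z_i}|s|(z)/|z-z_i|$ therefore satisfy
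\[
d_1\cdots d_n=M^n|\eta|^{-n^2}(2\pi|\eta|^3)^n\,\Pi^2 .
\]
Let $t_1,\ldots,t_{n-1}$ be as in Definition \ref{D def}, and let $W$ be the pointwise norm of $\det(t_j(z_i))_{i,j<n}$. Since $\|\delta\|=1$, formula \eqref{macdonald} also holds for the basis $s,t_1,\ldots,t_{n-1}$. Evaluate it at $z_1,\ldots,z_{n-1},z$, divide by $|z-z_n|$, and let $z\to z_n$. As $\sum z_i=0$ on $C$, we obtain $d_nW=2\pi|\eta|^3c\Pi$. Now \eqref{D det} gives
\[
|D_{\delta,dz}(s)|^{1/2}=\frac{d_1\cdots d_{n-1}}W=M^n|\eta|^{-n^2}(2\pi|\eta|^3)^{n-1}\frac{c\Pi}{c^2}.
\]
Square this and substitute the value of $c^4$.
\end{proof}

\subsection{Estimates}
Both $M$ and $c\Pi$ will be bounded in terms of the function
\[
\varphi(u)=\sqrt{2t}\sum_{m\in\Z}e^{-2\pi t(m+u)^2}=\sum_{j\in\Z}e^{-\pi j^2/2t}e^{2\pi iju}.
\]
The second expression comes from Poisson summation. It shows that $\varphi$ has mean $1$ and maximum $\varphi(0)$. Let $G=\exp\int_0^1\log\varphi(u)\,du$.

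\begin{lemma}\label{phi lemma}
We have $\varphi(0)\,G\,e^{\pi t/6}\leq1.42\max(1,2t)$.
\end{lemma}

\begin{proof}
We use $\sum_je^{-\pi j^2}<1.09$ and $e^{\pi/12}<1.3$. If $t\leq1/2$, then $\varphi(0)<1.09$, $e^{\pi t/6}<1.3$, and $G\leq1$ by Jensen's inequality.

If $t\geq1/2$, then $\varphi(0)<1.09\sqrt{2t}$. The triple product gives
\[
\varphi(u)\leq\sqrt{2t}\,e^{-2\pi tu^2}\prod_{j\geq1}\bigl(1+e^{-4\pi t(j-1/2+u)}\bigr)\bigl(1+e^{-4\pi t(j-1/2-u)}\bigr).
\]
Integrating the logarithm over $|u|\leq1/2$, we find
\[
\log\frac G{\sqrt{2t}}\leq-\frac{\pi t}6+2\int_0^\infty\log(1+e^{-4\pi tx})\,dx=-\frac{\pi t}6+\frac\pi{24t}.
\]
Hence $Ge^{\pi t/6}<1.3\sqrt{2t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arch theorem}]
Write $s=\sum a_je_j$ with $\sum|a_j|^2=1$. Consider the $n$ horizontal circles at heights $y+kT/n$, for $0\leq k<n$. By Parseval's identity, the mean of $|s|^2$ over their union is $\varphi(u)$. Applying Jensen's inequality on this union, and then integrating in $y$, gives
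\[
M^2\leq G .
\]

Next, by the triangle inequality,
\begin{align*}
\sum_j|e_j|^2(z)&\leq\sqrt{2nT}\sum_{m,l\in\Z}e^{-\pi t((m+u)^2+(m+nl+u)^2)}\\
&=n\sum_{l\in\Z}e^{-\pi nTl^2/2}\varphi(u+nl/2)\leq1.14\,n\,\varphi(0),
\end{align*}
where the last step uses $nT\geq\sqrt3$. Translating all the $z_i$ by the same amount does not change $\Pi$, and by \eqref{theta facts} some translate has $\vartheta(\sum z_i)\geq1$. Hadamard's inequality applied to \eqref{macdonald} therefore gives
\[
(c\Pi)^2\leq\bigl(1.14\,n\,\varphi(0)\bigr)^n .
\]
Finally, $|\eta|^{-2}\leq1.01\,e^{\pi T/6}\leq(1.005\,e^{\pi t/6})^n$. Lemmas \ref{exact} and \ref{phi lemma} now yield
\[
|D_{\delta,dz}(s)|\leq(2\pi)^{2n-2}\left(\frac{1.005\cdot1.14\cdot1.42\,\max(1,2t)}{2T}\right)^n\leq(2\pi)^{2n-2}\lambda^n .
\]
We have $2\pi\leq H(dz)$ by Lemma \ref{period lemma}, and the theorem follows.
\end{proof}

\section{Bounding the capitulation discriminant}\label{bounding}

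\begin{proof}[Proof of Theorem \ref{main F}(i) when the index is $n$]
Choose a line bundle $L$ of degree $n$ on $C$, and choose $\delta$ and $\omega$ over $F$. Every closed point of $C$ has degree divisible by $n$. So the divisor of any non-zero $s\in V$ is a single closed point, and $K_s$ is a field of degree $n$ over which $C$ has a point.

Extend $L$ to the minimal regular model of $C$ over $\OO_F$. The global sections of this extension form an $\OO_F$-lattice in $V$, whose completion satisfies Theorem \ref{local theorem} wherever $\mu=1$. Changing it at the finitely many other places, we obtain a lattice $\Lambda$ that satisfies that theorem at every finite place. Write $\bigwedge^n\Lambda=\mathfrak a\delta$, with $\mathfrak a$ a fractional ideal. For non-zero $s\in\Lambda$, Theorem \ref{local theorem} and \eqref{scaling} give
\[
\Delta_{K_s/F}\leq|N_{F/\Q}D_{\delta,\omega}(s)|\;(N\mathfrak a)^{-2}\prod_vq_v^{(2n-2)v(u_v)}\cdot(fw)^2 .
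\]

For each $\sigma:F\to\CC$, give $V\otimes_\sigma\CC$ the norm of Section \ref{analytic}, scaled so that $\|\delta\|_\sigma=1$. Theorem \ref{arch theorem} turns the last inequality into
\begin{equation}\label{global}
\Delta_{K_s/F}\leq H_E^{2n-2}(fw)^2(N\mathfrak a)^{-2}\prod_\sigma\|s\|_\sigma^{2n}.
\end{equation}
These norms are uniquely determined, so they are compatible with complex conjugation. Thus $Q(s)=\sum_\sigma\|s\|_\sigma^2$ is a positive definite quadratic form on $V\otimes_\Q\R$. For this form, $\Lambda$ is a $\Z$-lattice of rank $nd$ and Gram determinant $|\disc F|^n(N\mathfrak a)^2$. By the definition of Hermite's constant, some non-zero $s\in\Lambda$ satisfies
\[
\prod_\sigma\|s\|_\sigma^{2n}\leq\left(\frac{Q(s)}d\right)^{nd}\leq\left(\frac{\gamma_{nd}}d\right)^{nd}|\disc F|^n(N\mathfrak a)^2 .
\]
Substitute this into \eqref{global}, and note that $\gamma_{nd}/d\leq1+n/4\leq n$.
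\end{proof}

When the index is smaller than $n$, we enlarge the field by means of the following lemma.

\begin{lemma}\label{enlarge}
Let $K_0$ be a number field and $k\geq1$. There is an extension $K/K_0$ of degree $k$ with $\Delta_{K/K_0}\leq(2^{k-1}k^k)^{[K_0:\Q]}$.
\end{lemma}

\begin{proof}
Among the non-units of $\OO_{K_0}$ that divide $2$, choose $\alpha$ of least absolute norm. Then $\alpha$ is not of the form $\pm\beta^j$ with $j\geq2$. In particular it is not of the form $-4\beta^4=-(2\beta^2)^2$. By Capelli's theorem $X^k-\alpha$ is irreducible, and its discriminant is $\pm k^k\alpha^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main F}(i) in general]
Let $C$ have index $m$, and write $n=mk$. Put $c=(1+m/4)^m$ if $m\geq2$, and $c=1$ if $m=1$. Then
\[
c\leq m^m\qquad\text{and}\qquad2^mc\leq3m^m.
\]
These are clear for $m\geq4$ and are checked directly for $m\leq3$. By the case already proved, or trivially if $m=1$, the curve $C$ has a point over an extension $K_0/F$ of degree $m$ with
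\[
\Delta_{K_0/F}^{\,k}\leq c^{kd}\,|\disc F|^n\,H_E^{2n-2k}(fw)^2 .
\]
Take $K/K_0$ as in Lemma \ref{enlarge}. We have $\Delta_{K/F}=\Delta_{K_0/F}^{\,k}\Delta_{K/K_0}$, and
\[
c^k\,(2^{k-1}k^k)^m=c\,(2^mc)^{k-1}k^n\leq3^{k-1}n^n .
\]
Since $3^{(k-1)d}\leq H_E^{2k-2}$ by \eqref{height lower}, the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main Q}]
The index of $C$ divides $n$ by \cite{Cas}, and $f=w=1$. Apply Theorem \ref{main F}(i) with $F=\Q$.
\end{proof}

\section{Capitulation over dihedral fields}\label{heegner}

We keep the hypotheses of Theorem \ref{dihedral}. Constants may depend on $p$ and $k$.

\subsection{Kolyvagin classes}
The facts recalled in this subsection are in \cite[\S\S3, 8]{Zha}; for modular curves see also \cite{Gro,McC}. Put $H=H^1(k,E[p])$ and $S=\mathrm{Sel}^{(p)}(E/k)$. Superscripts $\pm$ denote eigenspaces for complex conjugation, so that $S^+=\mathrm{Sel}^{(p)}(E/\Q)$.

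A \emph{Kolyvagin prime} is a prime $\ell\nmid Np$, inert in $k$, such that $p$ divides both $\ell+1$ and the trace of Frobenius $a_\ell$. At such a prime, the local cohomology of $E[p]$ over $k$ is the direct sum of its finite part, which is the Selmer condition, and its transverse part. Both parts are isotropic for the Tate pairing, and both have one-dimensional eigenspaces. The finite and transverse lines of the same sign pair non-trivially.

Throughout, $m$ is a product of $\nu(m)$ distinct Kolyvagin primes, and $k[m]$ is the ring class field of conductor $m$. We have $E(k[m])[p]=0$. The group $\Gal(k[m]/k[1])$ is the product of cyclic groups $\langle\sigma_\ell\rangle$ of order $\ell+1$, for $\ell\mid m$. Put
\[
N_\ell=\sum_{i=0}^\ell\sigma_\ell^i,\qquad D_\ell=\sum_{i=0}^\ell i\sigma_\ell^i .
\]
The Heegner points $y_m\in E(k[m])$ satisfy $N_\ell y_m=a_\ell y_{m/\ell}$. Let $\mathcal T\subset\Gal(k[m]/k)$ be a set of representatives for $\Gal(k[1]/k)$, and put
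\[
P_m=\sum_{g\in\mathcal T}g\prod_{\ell\mid m}D_\ell\,y_m .
\]
The Kolyvagin class $\kappa_m\in H$ is the unique class whose restriction to $k[m]$ is the Kummer image of $P_m$. We use the following properties.

\begin{enumerate}[label=(K\arabic*)]
\item The class $\kappa_m$ lies in $H^+$ or $H^-$, and the sign alternates with $\nu(m)$.
\item It satisfies the Selmer condition at places not dividing $m$, and is transverse at primes dividing $m$.
\item For $\ell\mid m$, we have $\loc_\ell\kappa_m=0$ if and only if $\loc_\ell\kappa_{m/\ell}=0$.
\item Let $x_1,\ldots,x_j\in H$ be linearly independent eigenvectors. Any pattern of vanishing and non-vanishing of the $\loc_\ell x_i$ occurs for infinitely many Kolyvagin primes $\ell$. To obtain it, it suffices to prescribe the Frobenius class of $\ell$ in the field cut out by the $x_i$ over $k(E[p])$, which is Galois over $\Q$ \cite[\S3]{McC}.
\item Some $\kappa_m$ is non-zero. This is Zhang's theorem \cite[Theorem 1.1]{Zha}. His Hypothesis $\spadesuit$ holds because $N$ is squarefree and $E[p]$ is ramified at every prime dividing $N$.
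\end{enumerate}

\subsection{Exchanging primes}

\begin{lemma}\label{exchange}
Suppose that $\kappa_m\neq0$ and $\ell\mid m$. There is a Kolyvagin prime $\ell'\nmid m$ with $\loc_\ell\kappa_{m\ell'/\ell}\neq0$. If $\kappa_m\in H^+$, and $\xi\in S^+$ is not a multiple of $\kappa_m$, we may also require $\loc_{\ell'}\xi=0$. Under \textup{(C)}, we may further require $\ell'\leq A(\log Nm)^A$ for a constant $A$.
\end{lemma}

\begin{proof}
Consider the classes of sign opposite to that of $\kappa_m$ which satisfy the Selmer condition away from $m$ and are transverse at the primes dividing $m/\ell$. These local conditions are self-dual. By Poitou--Tate duality, the image of this group in the two-dimensional local eigenspace at $\ell$ is a line. So the group contains some $x\neq0$.

The classes $\kappa_m$ and $x$, together with $\xi$ if it is given, are linearly independent. By (K4) there is $\ell'\nmid m$ at which $\kappa_m$ and $x$ are non-zero and $\xi$ is zero. The field in (K4) has bounded degree and is unramified outside $Npm\disc k$, so (C) gives the bound on $\ell'$.

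The local Tate pairings of $\kappa_{m\ell'}$ with $x$ add up to zero. By (K2), only the terms at $\ell$ and $\ell'$ can be non-zero. The term at $\ell'$ is non-zero by (K1)--(K3). Hence $\loc_\ell\kappa_{m\ell'}\neq0$, and we conclude by (K3).
\end{proof}

\begin{proposition}\label{single}
Every non-zero $\xi\in S^+$ is a multiple of some $\kappa_m$ with $\nu(m)\leq r$. Under \textup{(C)}, the primes dividing $m$ can be taken less than $Y=(r\log N)^{B_0}$, for a constant $B_0$.
\end{proposition}

\begin{proof}
By (K5) we can choose $m$ with $\kappa_m\neq0$ and $\nu(m)$ minimal. By (K2) and (K3), every Kolyvagin class with $\nu(m)$ primes lies in $S$, and is locally trivial at those primes. For each $\ell\mid m$, Lemma \ref{exchange} thus gives an element of $S$ which is non-zero at $\ell$ and zero at the other primes dividing $m$. These elements and $\kappa_m$ are linearly independent, so $\nu(m)+1\leq r$. If $\kappa_m\in H^-$, we multiply $m$ by a new Kolyvagin prime at which $\kappa_m$ is non-zero. In either case we now have
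\[
0\neq\kappa_m\in H^+,\qquad\nu(m)\leq r .
\]
These conditions are preserved by the exchanges of Lemma \ref{exchange}.

Suppose that (C) holds. Take $B_0$ so large that $A(\log N+r\log y)^A<y$ for all $y\geq Y$. This is possible with $B_0$ depending only on $A$, since $r\log N\geq2$. If the largest prime dividing $m$ is at least $Y$, then Lemma \ref{exchange} replaces it by a smaller one. Repeating this, we arrange that all primes dividing $m$ are less than $Y$. Any later exchange can also be made with a prime less than $Y$.

Now, as long as $\xi$ is not a multiple of $\kappa_m$, we exchange primes $\ell\mid m$ with $\loc_\ell\xi\neq0$ for primes at which $\xi$ is zero. After at most $r$ steps, either $\xi$ is a multiple of $\kappa_m$, or $\xi$ is independent of $\kappa_m$ and locally trivial at all primes dividing $m$.

It remains to exclude the second case. By (K4), choose $\ell'\nmid m$ at which $\kappa_m$ is non-zero and $\xi$ is zero. Then $0\neq\kappa_{m\ell'}\in H^-$. Choose $\ell''\nmid m\ell'$ at which both $\kappa_{m\ell'}$ and $\xi$ are non-zero. The local pairing of $\kappa_{m\ell'\ell''}\in H^+$ with $\xi$ is non-zero at $\ell''$ and zero everywhere else. This contradicts global reciprocity.
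\end{proof}

\subsection{Splitting a Kolyvagin class in degree $p$}

\begin{proposition}\label{cyclic}
Let $m>1$. There is an extension $k'/k$ of degree $p$, contained in $k[m]$, such that $\kappa_m$ has trivial image in $H^1(k',E)$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity, and put $\varpi=\zeta-1$. As $p\nmid[k[1]:k]$, there is a character $\chi:\Gal(k[m]/k)\to\langle\zeta\rangle$ with $\chi(\sigma_\ell)=\zeta$ for all $\ell\mid m$. Let $k'$ be the fixed field of its kernel. We have
\[
\sum_{i=0}^\ell\zeta^i\sigma_\ell^i=N_\ell+\varpi D'_\ell,\qquad\text{where}\quad D'_\ell=\sum_{i=0}^\ell\frac{\zeta^i-1}{\zeta-1}\sigma_\ell^i\equiv D_\ell\pmod\varpi .
\]
The module $E(k[m])\otimes\Z_p[\zeta]$ is torsion-free. In it, the norm relations give
\[
Q:=\sum_{g\in\Gal(k[m]/k)}\chi(g)\,gy_m
=\sum_{g\in\mathcal T}\chi(g)\,g\sum_{m'\mid m}\varpi^{\nu(m')}\prod_{\ell\mid m/m'}a_\ell\prod_{\ell\mid m'}D'_\ell\;y_{m'} .
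\]
Each $a_\ell$ is divisible by $p$, and hence by $\varpi^2$. So every term with $m'\neq m$ is divisible by $\varpi^{\nu(m)+1}$. Therefore $Q=\varpi^{\nu(m)}Q'$ with $Q'\equiv P_m\pmod\varpi$.

The element $Q$ is fixed by $\ker\chi$. Hence so is $Q'$, and by flatness $Q'\in E(k')\otimes\Z_p[\zeta]$. Reducing modulo $\varpi$, we find a point $P\in E(k')$ with $P\equiv P_m\pmod{pE(k[m])}$. The restriction of $\kappa_m$ to $k'$ and the Kummer image of $P$ thus agree over $k[m]$. Since $E(k[m])[p]=0$, they already agree over $k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dihedral}]
Let $C$ represent a non-zero element of $\Sha(E/\Q)[p]$, and lift it to $\xi\in S^+$. Take $m$ as in Proposition \ref{single}. We have $m>1$, because $\kappa_1$ comes from $E(k)$, while a non-zero class of odd order cannot die in a quadratic extension. By Proposition \ref{cyclic}, $C$ has a point over $k'$.

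As $k'$ lies in a ring class field, it is dihedral of degree $2p$ over $\Q$. Let $K\subset k'$ have degree $p$. Since $[k':K]=2$ and $p$ is odd, $C$ has a point over $K$. The conductor-discriminant formula gives
\[
|\disc K|^2\leq|\disc k'|\leq|\disc k|^p\,m^{2(p-1)} .
\]
Under (C) we have $m\leq(r\log N)^{B_0r}$, which gives the stated bound.
\end{proof}

\end{document}
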